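\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Js}{J^{\sharp}}

\title{Rigid surfaces, and the non-vanishing of instanton homology for webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kronheimer and Mrowka showed that the $\SO(3)$ instanton homology of a web in
$\R^3$ vanishes exactly when the web has an embedded bridge. We give a simpler
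proof, which uses no exact triangle. With a suitable choice of bundle, one
excision argument removes both the vertices and the edges, leaving a closed
irreducible $3$-manifold. For webs without vertices, a symmetry shows that the
homology has odd dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

A \emph{web} is a finite trivalent graph $K$ embedded in $\R^3$. Circles without
vertices are permitted and count as edges, so every link is a web. We say that
$K$ has an \emph{embedded bridge} if some smooth $2$-sphere meets $K$ in just one
point, crossing an edge transversely there. In \cite{KM}, Kronheimer and Mrowka
attached to each web a finite-dimensional vector space $\Js(K)$ over $\F=\Z/2$.
As part of a proposed route to the four-color theorem, they proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{KM}}]\label{thm:main}
A web $K\subset\R^3$ has $\Js(K)\ne0$ if and only if it has no embedded bridge.
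\end{theorem}

The purpose of this paper is to give a simpler proof. From \cite{KM} we take only
the construction of the homology groups and their cobordism maps, together with
the index formula. We also need one result about Floer's homology $I^w(Y)$ of a
closed $3$-manifold, defined using a $U(2)$ bundle with determinant $w$ and gauge
transformations of determinant $1$.

\begin{theorem}[{\cite[Theorem~7.21]{KM-sutures}}]\label{thm:closed}
Let $Y$ be a closed, connected, oriented, irreducible $3$-manifold, and let $w$
be a complex line bundle having odd degree on some embedded torus. Then
$I^w(Y;\C)\neq0$.
\end{theorem}

This is the genus-one case of the cited theorem. It is deduced in
\cite{KM-sutures} from the non-vanishing theorem for taut sutured manifolds,
which is the input to the original proof of Theorem~\ref{thm:main}. Both proofs
therefore rest on Gabai's hierarchies \cite{Gabai}. What we simplify is the
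passage from webs to that input. On the way we obtain a sharper statement for
links.

\begin{proposition}\label{prop:links}
If $K\subset\R^3$ has no vertices, then $\dim\Js(K)$ is odd.
\end{proposition}

\subsection{Remarks about the proof}

The original argument \cite[\S7]{KM} passes to an $\SU(2)$ theory and glues the
vertices of $K$ together in pairs, turning the web into a link. To remove the
link, it adds a small meridional circle to each component. That step is justified
by the skein exact triangle of \cite{KM-unknot}, a locality principle for the maps
in the triangle, and some model calculations. A further excision relates the
result to sutured instanton homology, and an argument with Dehn's lemma shows that
the sutured manifold is taut.

The extra circles serve to make $w_2$ non-zero on the peripheral tori, so that
Floer's excision theorem applies there. Our starting point is that they are
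unnecessary. The definition of $\Js$ involves all $\SO(3)$ bundles on the
complement, and we may simply select one whose $w_2$ is non-zero on every
peripheral torus of the link. Such a bundle exists when the number of components
is even, and this can be arranged by the choice of gluing at the vertices. A
component of the link is then removed in the same way as a vertex. A single
statement, Proposition~\ref{prop:cap}, does both jobs and also gives the product
rule for split webs. What remains is a closed $3$-manifold, irreducible for
standard reasons. If $K$ has no vertices there is no gluing to vary, and
Proposition~\ref{prop:links} applies instead.

Several ingredients are borrowed. The gluing of vertices and the covering argument
of Lemma~\ref{lem:forget} come from \cite[\S7]{KM}. The proof of
Proposition~\ref{prop:cap} is Floer's excision argument \cite{BD}, which was
adapted to links in \cite[\S5]{KM-unknot}, to punctured spheres by Street
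\cite{Street}, and to webs in \cite[\S4]{KM}. We prove these results in the form
we need. Lemma~\ref{lem:degree} is a Fredholm version of the classical congruence
between the Euler characteristics of a manifold and of the fixed set of an
involution.

There are related non-vanishing theorems in later work, none of which is used
here. Xie and Zhang \cite[\S2]{XZ} treat links that meet a norm-minimizing surface
an odd number of times, reducing by excision to \cite[Theorem~7.21]{KM-sutures}.
Daemi and Scaduto \cite[Theorem~1.9]{DS} use sutured instanton homology to decide
when the $\SU(2)$ homology of an admissible link vanishes. Ghoneim and Scaduto
\cite[Theorem~2.2]{GS} extend that criterion to webs, by combining it with the
vertex excision of \cite{KM}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} recalls the definitions and introduces rigid surfaces.
Section~\ref{sec:excision} contains the excision argument.
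Proposition~\ref{prop:links} is proved in Section~\ref{sec:links}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bifolds and markings}

We work in the setting of \cite[\S2]{KM}. A web $K$ in a closed oriented
$3$-manifold $Y$ determines an orbifold $\check Y=(Y,K)$, called a \emph{bifold}.
Its isotropy group is $\Z/2$ along the edges, and is the Klein four-group
$V_4\subset\SO(3)$ at the vertices. Our $4$-dimensional bifolds will be locally
products of these with $\R$. A \emph{connection} will mean an orbifold $\SO(3)$
connection $(E,A)$ for which the isotropy groups act faithfully on the fibers. A
flat connection is thus given by a homomorphism $\pi_1(Y\setminus K)\to\SO(3)$
that takes meridians to involutions. No condition is placed on $w_2(E)$.

\emph{Marking data} $\mu$ consists of a subset $U$ of the non-singular part,
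possibly disconnected, and an $\SO(3)$ bundle $E_\mu\to U$. A \emph{marking} of
$E$ is an isomorphism $E_\mu\to E|_U$. Two markings are regarded as equal if they
differ by an automorphism of $E_\mu$ that lifts to the associated bundle of groups
$\SU(2)$. Let $G_\mu$ be the group of automorphisms of $E_\mu$ modulo those that
lift. It acts simply transitively on the markings of $E$, if there are any. It is
a subgroup of $H^1(U;\F)$, and is the whole group if $U$ has the homotopy type of
a $2$-complex. We write $\B(\check Y;\mu)$ for the space of isomorphism classes of
marked connections of Sobolev class $L^2_l$, with $l\ge3$.

\subsection{Rigid surfaces}

\begin{definition}
A \emph{rigid surface} $\Sigma$ in a $3$-dimensional bifold is either an oriented
torus that misses the singular set, or an oriented sphere that meets it
transversely in three points. Marking \emph{along} $\Sigma$ means that $U$ is the
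non-singular part of $\Sigma$, and that $E_\mu$ has $w_2\ne0$ for the torus and is
trivial for the sphere. A \emph{cap} for $\Sigma$ is a solid torus with singular
core in the first case, and $B^3/V_4$ in the second, together with any
identification of its boundary with $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:rigid}
Up to isomorphism, a rigid surface $\Sigma$ carries exactly one marked flat
connection $(E,A)$. Its holonomy group is $V_4$, and as a marked connection it has
no non-trivial automorphisms. It extends uniquely to a flat connection over any
cap $C$, and the twisted cohomology groups $H^*(\Sigma;E)$ and $H^*(C;E)$ are
zero.
\end{lemma}

\begin{proof}
On the sphere, the holonomy is generated by three involutions with product $1$. On
the torus, it is generated by two rotations whose lifts to $\SU(2)$ anticommute.
In either case it is unique up to conjugacy, and it identifies $H_1(U;\F)$ with
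$V_4$. The automorphism group of the unmarked connection is the centralizer of the
holonomy, which is again $V_4$. The class of an automorphism $g$ in $H^1(U;\F)$
records, for each loop, whether lifts of $g$ and of the holonomy commute or
anticommute in $\SU(2)$. This defines an isomorphism $V_4\to H^1(U;\F)$. So the
automorphisms permute the markings simply transitively, which proves the first two
assertions.

The non-singular part of $C$ deformation-retracts onto $U$, and its meridians have
holonomy of order $2$. (On the torus, every primitive curve does.) This gives the
unique extension. The holonomy covers of $\Sigma$ and $C$ are a sphere and a ball,
or a torus and a solid torus, and $V_4$ acts trivially on their real cohomology.
The twisted cohomology is therefore the tensor product of the cohomology of the
cover with $(\R^3)^{V_4}=0$.
\end{proof}

\subsection{Instanton homology}\label{sec:J}

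Call $\mu$ \emph{admissible} if, in each component of $\check Y$, it restricts to
the marking data along some rigid surface. We often denote marking data by the
surfaces on which it is supported. For admissible $\mu$, the construction of
\cite[\S3]{KM} gives a vector space $J(\check Y;\mu)$ over $\F$. It is the
homology of a complex generated by the critical points of a small generic holonomy
perturbation of the Chern--Simons functional on $\B(\check Y;\mu)$, with a
differential that counts gradient trajectories.

Most of \cite{KM} assumes that no marked connection has a non-trivial
automorphism. As with Floer's admissible bundles, and as in \cite[\S7.2]{KM}, it
is enough to know this for flat connections, where it follows from
Lemma~\ref{lem:rigid}. The property passes to the critical points of a small
perturbation, and to any solution asymptotic to one of them. We may therefore
discard from $\B(\check Y;\mu)$ the points with non-trivial automorphisms, leaving
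a Hilbert manifold.

Three facts are immediate from the construction.
\begin{itemize}
\item The homology of a disjoint union is the tensor product of the homologies.
\item Components of $\B(\check Y;\mu)$ with no flat connections contribute
nothing. If there is exactly one marked flat connection, and it has
$H^1(\check Y;E)=0$, then $J(\check Y;\mu)=\F$.
\item If $\check Y=Y$ is a manifold, $U=Y$, and $E_\mu$ is the adjoint bundle of a
$U(2)$ bundle with determinant $w$, then $J(Y;\mu)=I^w(Y;\F)$.
\end{itemize}

\begin{lemma}\label{lem:forget}
Suppose that $\mu$ is admissible and is a restriction of $\mu'$. If
$J(\check Y;\mu')\ne0$, then $J(\check Y;\mu)\neq0$.
\end{lemma}

\begin{proof}
Let $G$ be the kernel of $G_{\mu'}\to G_\mu$, a finite $2$-group. The map that
restricts the marking is a principal $G$-covering over a union of components of
$\B(\check Y;\mu)$. Pull back the perturbation by this map, and let $C'$ and $C$
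be the two complexes. Trajectories lift uniquely, so $C'$ is a complex of free
$\F[G]$-modules. If $\mathfrak m$ is the augmentation ideal, then
$C_0=C'/\mathfrak mC'$ is a direct summand of $C$. The ideal $\mathfrak m$ is
nilpotent, and each quotient $\mathfrak m^kC'/\mathfrak m^{k+1}C'$ is a direct sum
of copies of $C_0$. So if $C$ is acyclic, then $C'$ is too.
\end{proof}

\subsection{The definition of $\Js$}

Regard $K\subset\R^3$ as a web in $S^3$, and place a Hopf link $H$ in a ball $B$
disjoint from $K$. By definition,
\[
   \Js(K)=J(S^3,K\cup H;\mu_H),
\]
where $\mu_H$ has $U=B\setminus H$ and has $w_2$ dual to an arc joining the two
components of $H$. We can replace $\mu_H$ by a marking along a rigid surface.

\begin{lemma}\label{lem:torus}
Suppose that $K$ lies in a union of disjoint balls outside $B$. Let $T$ be a torus
that misses these balls and splits $S^3$ into two solid tori whose cores are the
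components of $H$. Then $\Js(K)=J(S^3,K\cup H;T)$.
\end{lemma}

\begin{proof}
Let $N$ be the complement of $H$ and the balls. It is homotopy equivalent to a
wedge of $T$ with some $2$-spheres. We need only consider bundles that admit flat
connections, and these are trivial on every $2$-sphere in $N$. For such a bundle,
both kinds of marking exist exactly when $w_2$ is non-zero on $T$. The group
$H^1(N;\F)$ is detected by the two meridians of $H$, and it restricts
isomorphically to both $T$ and $B\setminus H$. So a marking of either kind extends
uniquely over $N$, and the two complexes agree.
\end{proof}

In particular, $T$ may be the boundary of a tubular neighborhood of one component
of $H$.

\section{Excision}\label{sec:excision}

\subsection{Cobordisms and fiberwise markings}

Let $\Sigma$ be a rigid surface and $F$ a compact oriented manifold of dimension
$1$ or $2$. Suppose that a bifold contains $F\times\Sigma$ as a piece of
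codimension zero. A \emph{fiberwise marking} is a marking along each fiber
$\{x\}\times\Sigma$ that varies continuously with $x$. In other words, the
markings of the fibers form a covering space of $F$, and we choose a section. If
$F$ is connected, this amounts to an ordinary marking along one fiber, together
with a condition on the topological type of the bundle. If $F$ is an interval, the
condition is empty. Product marking data $[0,1]\times\mu$ can be viewed in the
same way, as fiberwise over $[0,1]$.

A cobordism with markings of this kind, and with admissible ends, induces a map on
$J$. The map counts the points in zero-dimensional moduli spaces of
anti-self-dual connections \cite[\S3.4]{KM}. Product cobordisms induce the
identity, and composite cobordisms induce composite maps. For the last statement,
the usual gluing theorem matches solutions on a bifold with a long neck to pairs
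of solutions having the same marked limit. The limit has no automorphisms, so such
a pair can be joined in exactly one way, and the two sections then fit together to
give a section. (The Mayer--Vietoris condition in \cite[\S3.4]{KM} is there to
control this last step for more general markings.)

We will also use the index formula of \cite[\S2.5]{KM}. It implies that the
indices of two connections with the same limits differ by $8$ times the difference
of their actions $\kappa$. An anti-self-dual connection has $\kappa\ge0$, with
equality only if it is flat.

\begin{lemma}\label{lem:product}
With fiberwise markings, $J(S^1\times\Sigma)=\F$. If $F$ is a disk or an annulus,
then $F\times\Sigma$ defines the non-zero element of
$J(\partial F\times\Sigma)=\F$.
\end{lemma}

\begin{proof}
Let $F$ be a circle, a disk or an annulus, and consider a fiberwise marked flat
connection on $F\times\Sigma$. Parallel transport along a path in $F$ is an
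isomorphism between the marked flat connections on two fibers. By
Lemma~\ref{lem:rigid} there is only one such isomorphism, so the connection is
pulled back from $\Sigma$. It is therefore unique, and its twisted cohomology
vanishes by the K\"unneth formula. This proves the first assertion.

When $F$ is a surface, attach cylindrical ends. The vanishing of the cohomology
shows that the flat connection is a regular solution of index $0$. Every other
solution has $\kappa>0$, and hence index $8\kappa>0$. So the zero-dimensional
moduli space is a single regular point, and it remains so after a small
perturbation.
\end{proof}

\subsection{Cutting and capping}

Suppose that $\check Y$ has admissible marking data consisting of a rigid surface
$\Sigma$ and further data $\mu_0$ disjoint from $\Sigma$. Cut $\check Y$ along
$\Sigma$, and attach caps $C_1$ and $C_2$ to the two new boundary components. Call
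the result $\check Y^c$. The surface may be separating or not.

\begin{proposition}\label{prop:cap}
In this situation,
\[
   J(\check Y;\Sigma\cup\mu_0)\cong
   J(\check Y^c;\partial C_1\cup\partial C_2\cup\mu_0).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rigid} and the Mayer--Vietoris sequence, the closed bifold
$C_1\cup_\Sigma C_2$ has one flat connection marked along $\Sigma$, and its
twisted cohomology is zero. So $J(C_1\cup_\Sigma C_2;\Sigma)=\F$, and we may
replace $\check Y$ by its disjoint union with this bifold.

Let $\check Z$ be the disjoint union of $C_1$, $C_2$ and the cut-open $\check Y$.
Its boundary is $p\times\Sigma$, where $p$ consists of four points, two of each
sign. There are two oriented $1$-manifolds, $a$ and $b$, each made of two arcs
with boundary $p$. Label them so that
\[
\begin{aligned}
   \check Z\cup(a\times\Sigma)&=\check Y\sqcup(C_1\cup_\Sigma C_2),\\
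   \check Z\cup(b\times\Sigma)&=\check Y^c .
\end{aligned}
\]
An oriented cobordism $F$ between two such $1$-manifolds, with sides
$[0,1]\times p$, gives a cobordism of bifolds
\[
   \check Z_F=([0,1]\times\check Z)\cup(F\times\Sigma).
\]
We mark it fiberwise over $F$, and by $[0,1]\times\mu_0$.

Consider the saddle from $a$ to $b$ and the saddle from $b$ to $a$. Their
composite $F$, in either order, is obtained from the identity cobordism (two
squares) by removing a disk from each square and inserting an annulus. Thus
$\check Z_F$ and the product cobordism are obtained from one and the same
cobordism by filling two boundary components $S^1\times\Sigma$. The filling is
$(\text{annulus})\times\Sigma$ in the first case and
$(\text{two disks})\times\Sigma$ in the second. By Lemma~\ref{lem:product}, the
two fillings define the same element of homology. So $\check Z_F$ induces the
identity, and the two saddles induce inverse isomorphisms.
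\end{proof}

\begin{corollary}\label{cor:split}
If the webs $K_1$ and $K_2$ lie in disjoint balls, then
$\Js(K_1\cup K_2)\cong\Js(K_1)\otimes\Js(K_2)$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:torus}, choose $T$ so that one ball lies on each side. Cut along
$T$, and cap each piece so as to restore $S^3$ and the missing component of $H$.
The result is $(S^3,K_1\cup H)\sqcup(S^3,K_2\cup H)$. Now apply
Proposition~\ref{prop:cap}, and Lemma~\ref{lem:torus} again.
\end{proof}

\section{Webs without vertices}\label{sec:links}

\subsection{Degrees and involutions}

Let $s$ be a smooth Fredholm section of a Hilbert bundle over a separable Hilbert
manifold. Suppose that its zero set is compact and that its index is $0$ there.
Then $s$ is proper near its zero set, and it has a degree $\deg s\in\F$, which
counts the zeros of any small transverse perturbation \cite{Smale}. If a finite
group $G$ acts on the bundle and preserves $s$, we write $s^G$ for the restriction
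of $s$ to the fixed manifold, regarded as a section of the fixed sub-bundle.

\begin{lemma}\label{lem:degree}
If $G$ has order $2$, and $s^G$ also has index $0$ at its zeros, then
$\deg s=\deg s^G$.
\end{lemma}

\begin{proof}
At a fixed zero, the derivative of $s$ is the direct sum of the derivative of
$s^G$ and an operator $D^-$ between the $(-1)$-eigenspaces. The index of $D^-$ is
$0$. We make three small equivariant perturbations, each of finite rank.

First make $s^G$ transverse. Next, near each of its finitely many zeros, add a
term that is linear in the normal directions and makes $D^-$ invertible. This does
not alter $s^G$. The fixed zeros are now transverse zeros of $s$, so they are
isolated, and the other zeros form a compact set on which $G$ acts freely.
Finally, make these other zeros transverse by perturbing on the quotient. They
occur in pairs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:links}}

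Let $K$ be a link with $n\ge0$ components, and let $\B=\B(S^3,K\cup H;T)$ with $T$
as in Lemma~\ref{lem:torus}. The gradient of the Chern--Simons functional is a
section $s(A)=*F_A$ of the bundle over $\B$ with fiber
$\ker d_A^*\subset L^2_{l-1}$. Its zero set is compact, and its derivative at a
zero is the self-adjoint Fredholm operator $*d_A$. The generators of the complex
are the zeros of a small transverse perturbation of $s$, so
\[
   \dim\Js(K)\equiv\deg s\pmod 2 .
\]

The group $G=H^1(T;\F)\cong(\Z/2)^2$ acts by changing the marking, and it
preserves $s$. By self-adjointness, the kernel and cokernel at any zero are
isomorphic representations of its stabilizer. So the restriction of $s$ to the
fixed manifold of any subgroup has index $0$. Applying Lemma~\ref{lem:degree} to
the two generators of $G$ in turn gives $\deg s=\deg s^G$.

It remains to find the fixed points. For a point of $\B$, the automorphism group
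of the underlying unmarked connection $(E,A)$ injects into $G$, and its image is
the stabilizer of the point. At a fixed point this automorphism group is therefore
$V_4$. The holonomy lies in its centralizer, which is $V_4$, so $A$ is flat.
Conversely, suppose that $A$ has holonomy $V_4$ and $w_2\ne0$ on $T$. Its
automorphisms permute the markings transitively, as in Lemma~\ref{lem:rigid}, so
it gives exactly one point of $\B$, and that point is fixed.

The fixed points thus correspond to conjugacy classes of homomorphisms to $V_4$
that send the two meridians of $H$ to distinct involutions, and each meridian of
$K$ to some involution. Conjugation allows us to fix the first two values. Since
the meridians form a basis for the first homology of the complement, there are
$3^n$ fixed points. The fixed manifold has dimension zero and $s^G$ has index
zero, so each of these points is a transverse zero of $s^G$. Hence
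$\deg s\equiv 3^n\equiv1\pmod 2$. \qed

\section{Proof of non-vanishing}\label{sec:proof}

\subsection{First reductions}

If $K$ has an embedded bridge, then some meridian is null-homotopic in the
complement. There are then no flat connections, and $\Js(K)=0$.

Suppose from now on that $K$ has no embedded bridge. If $K$ is split, with $K_1$
and $K_2$ in disjoint balls, then neither $K_i$ has an embedded bridge: a sphere
exhibiting one could be made to miss the other ball by shrinking that ball. By
Corollary~\ref{cor:split} and induction, we may assume that $K$ is not split. By
Proposition~\ref{prop:links}, we may also assume that $K$ has vertices. Their
number is even, say $2n$.

\subsection{A closed irreducible manifold}

Remove from $S^3$ a small open ball around each vertex. Glue the boundary spheres
in pairs by orientation-reversing diffeomorphisms that match the ends of the
edges. We obtain a closed oriented $3$-manifold $W$ containing a link $L$, and
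spheres $S_1,\dots,S_n$ which each meet $L$ in three points.

\begin{lemma}\label{lem:even}
The gluing can be chosen so that the number of components of $L$ is even and
positive.
\end{lemma}

\begin{proof}
Make all but the last identification arbitrarily. The edges then join up to form
some circles and three arcs. The six ends of the arcs lie on the last two spheres,
three on each. Either all three arcs run from one sphere to the other, or just one
does and each of the others has both ends on a single sphere. In both cases, one
bijection between the two triples of ends closes the arcs into a single circle,
and another closes them into two. Every bijection is realized by an
orientation-reversing diffeomorphism.
\end{proof}

Make such a choice, and let $2r$ be the number of components. Let $X$ be the
exterior of $L$ in $W$, and let $P_i=S_i\cap X$, a pair of pants. Glue the $2r$
boundary tori of $X$ in pairs by any orientation-reversing diffeomorphisms. This
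gives a closed, connected, oriented $3$-manifold $Y$ containing tori
$T_1,\dots,T_r$.

\begin{lemma}\label{lem:irreducible}
The manifold $Y$ is irreducible.
\end{lemma}

\begin{proof}
We use the standard fact that a compact orientable $3$-manifold is irreducible if
it becomes irreducible when cut along a system of two-sided incompressible
surfaces \cite[\S1.1]{Waldhausen}.

Cutting $X$ along the $P_i$ gives the exterior of $K$ in $S^3$. This is
irreducible by Alexander's theorem, because $K$ is not split. An essential simple
closed curve in $P_i$ bounds a disk in $S_i$ containing exactly one point of $L$.
If the curve also bounded a compressing disk, the two disks would form a sphere in
$S^3$ exhibiting an embedded bridge. So the $P_i$ are incompressible, and $X$ is
irreducible.

A connected irreducible $3$-manifold with a compressible boundary torus is a solid
torus. Since $X$ has at least two boundary components, its boundary is
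incompressible. The same standard fact, applied to the $T_i$, now shows that $Y$
is irreducible.
\end{proof}

Because $X$ is connected, there is a closed curve in $Y$ that crosses each $T_i$
exactly once. Let $w$ be the line bundle dual to this curve.
Theorem~\ref{thm:closed} gives
\[
   I^w(Y;\C)\neq0 .
\]

\subsection{Making room for the Hopf link}

Let $T_0$ be a parallel copy of $T_1$. The tori $T_0,\dots,T_r$ cut $Y$ into a
copy of $X$ and a slab $N\cong[0,1]\times T^2$. Attach a $1$-handle to
$[0,1]\times Y$ along $\{1\}\times Y$, with one foot in $N$ and the other in $X$,
away from the $P_i$. The new boundary is a manifold $Y'\cong Y\#(S^1\times S^2)$.
It still contains the tori $T_0,\dots,T_r$, and cutting along them now gives the
connected sum $X\#N$.

The $1$-handle can be canceled by a $2$-handle, so the product cobordism on $Y$
factors through $Y'$. Pull $w$ back to the product and restrict it to $Y'$, where
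it still has odd degree on every $T_i$. By the functoriality of Floer's homology
\cite[Chapter~5]{Donaldson}, the identity map of $I^w(Y;\C)$ factors through
$I^w(Y';\C)$, so this group is non-zero. It is computed by a finitely generated
free complex over $\Z$, and the universal coefficient theorem gives
\begin{equation}\label{eq:start}
   I^w(Y';\F)\ne0 .
\end{equation}

\subsection{Restoring the edges and vertices}

Shrink each $P_i$ slightly, so that it lies in the interior of $X$. The $\SO(3)$
bundle associated to $w$ is trivial on each $P_i$ and has $w_2\neq0$ on each
$T_i$. From \eqref{eq:start} and Lemma~\ref{lem:forget}, we obtain
\[
   J(Y';T_0\cup\dots\cup T_r\cup P_1\cup\dots\cup P_n)\ne0 .
\]

Cut and cap along each of the tori in turn. On the boundary of $X$, use the
tubular neighborhoods of the components of $L$ as caps. On the two ends of $N$,
use caps whose meridians have intersection number one, so that $N$ becomes
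$(S^3,H)$. The resulting bifold is $(W,L\cup H)$, with $H$ in a ball disjoint from
$L$ and the $S_i$. By Proposition~\ref{prop:cap}, its homology is non-zero when it
is marked over the $P_i$ and along the boundaries of all the caps.

Use Lemma~\ref{lem:forget} to forget the markings on all these tori except one,
the boundary $T$ of a neighborhood of a component of $H$. A marking over $P_i$ is
the same thing as a marking along $S_i$, because $P_i$ is a deformation retract of
$S_i\setminus L$. So
\[
   J(W,L\cup H;T\cup S_1\cup\dots\cup S_n)\ne0 .
\]

Finally, cut and cap along each $S_i$, using as caps the balls that were removed
around the vertices. This recovers $(S^3,K\cup H)$, and the homology remains
non-zero by Proposition~\ref{prop:cap}. After forgetting the markings along the
spheres, Lemmas~\ref{lem:forget} and~\ref{lem:torus} give
\[
   \Js(K)=J(S^3,K\cup H;T)\neq0 .
\]
This proves Theorem~\ref{thm:main}. \qed

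\begin{remark}
After the first reductions, the argument needs only that $K$ has a vertex, that
its exterior is irreducible, and that no meridian bounds a disk in the exterior.
So it applies under these hypotheses in any closed, connected, oriented
$3$-manifold. The count in Section~\ref{sec:links} uses the homology of a link
complement in $S^3$, and we make no claim about it in other manifolds.
\end{remark}

\end{document}
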